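\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}

\title{An Elementary Proof of Karpas's Theorem\\ on Large Union-Closed Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karpas proved that, for some absolute constant $c>0$, Frankl's conjecture holds
for all union-closed families of at least $(\frac12-c)2^n$ subsets of $[n]$.
His proof uses the theorems of Friedgut--Kalai--Naor, Kindler--Safra and Kotlov.
We replace all three by one short induction, so that the only outside facts
needed are Parseval's identity and the cosine series of $t(1-t)$. Separately, we
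give a direct proof of Karpas's bound on the upper shadow, and combine it with
the same induction to show that one may take $c=\frac1{12}$.
\end{abstract}

\section{Introduction}

This paper concerns families $\F\subseteq 2^{[n]}$, $n\ge1$, that are
\emph{union-closed}: the union of any two members is again a member. Let $\F_i$
consist of the members of $\F$ that contain $i$, and call $i\in[n]$
\emph{abundant} if $|\F_i|\ge\frac12|\F|$. The central problem about these
families is due to Frankl.

\begin{conj}
Every union-closed family with a non-empty member has an abundant element.
\end{conj}

Bruhn and Schaudt \cite{BS} survey the early work. Gilmer \cite{Gilmer} showed
that some element always lies in a constant fraction of the members. His constant
has since been raised to a little over $0.38$; see \cite{CS} and the references
there.

Our subject is the case where $\F$ fills a large part of $2^{[n]}$. The
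conjecture was proved for $|\F|\ge 2^n-2^{n/2}$ by Cz\'edli \cite{Czedli}, for
$|\F|\ge\frac23 2^n$ by Balla, Bollob\'as and Eccles \cite{BBE}, and for
$|\F|\ge(\frac23-\frac1{104})2^n$ by Eccles \cite{Eccles}. Karpas \cite{Karpas}
reached $2^{n-1}$ by a short Fourier calculation, which Gendler \cite{Gendler}
extended to product measures. The main theorem of \cite{Karpas} goes below one
half.

\begin{thm}[Karpas]\label{main}
For some absolute constant $c>0$, every union-closed family
$\F\subseteq2^{[n]}$ with $\F\ne\{\emptyset\}$ and $|\F|\ge(\frac12-c)2^n$ has
an abundant element.
\end{thm}

(The exclusion of $\{\emptyset\}$, implicit in \cite{Karpas}, matters only for
$n=1$.) Karpas's proof is the only one we know of. It shows that the Boolean
function of a counterexample has nearly all its Fourier weight on level one, or
nearly all on level two. These cases are excluded by the structure theorems of
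Friedgut, Kalai and Naor \cite{FKN} and of Kindler and Safra \cite{KS}; Filmus
\cite{Filmus} later gave a simpler proof of the latter. The argument also needs
the following bound, which Karpas derives from a theorem of Kotlov
\cite{Kotlov}. Here
$\partial^+\F=\{A\cup\{i\}: A\in\F,\ i\in[n]\setminus A\}$ is the \emph{upper
shadow} of $\F$.

\begin{thm}[Karpas]\label{shadow}
Every union-closed $\F\subseteq2^{[n]}$ satisfies
$|\partial^+\F\setminus\F|\le2^{n-1}$.
\end{thm}

Our proof of Theorem~\ref{main} uses no structure theorem, no
hypercontractivity and no division into cases, and it does not use
Theorem~\ref{shadow}. We keep only Karpas's opening calculation, which shows that
a counterexample of density $\frac12-\delta$ has a Fourier tail of size
$O(\delta)$ above level two. The new step, Lemma~\ref{tail}, bounds this tail from
below in terms of the density alone. It rests on the fact that an integer-valued
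random variable whose mean is not an integer must have some variance.

Used together with Theorem~\ref{shadow}, the same lemma gives an explicit
constant, which appears to be new.

\begin{thm}\label{explicit}
Every union-closed family $\F\subseteq2^{[n]}$ with $\F\ne\{\emptyset\}$ and
$|\F|\ge\frac5{12}2^n$ has an abundant element.
\end{thm}

Section~2 sets up notation and proves the upper bound on the tail. Section~3
proves the lower bound and completes the proof of Theorem~\ref{main}. The rest is
supplementary: Sections~4 and~5 prove Theorems~\ref{shadow} and~\ref{explicit},
and Section~6 raises a question.

\section{Preliminaries}

\subsection{Boolean analysis}

We identify $A\subseteq[n]$ with the point $x\in\{-1,1\}^n$ that has $x_i=1$
exactly when $i\in A$, and give the cube the uniform measure. Every real function
on the cube has an expansion $f=\sum_{S\subseteq[n]}\hat f(S)\chi_S$ in the
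orthonormal basis $\chi_S(x)=\prod_{i\in S}x_i$. Thus $\E f=\hat f(\emptyset)$,
and $\E f^2=\sum_S\hat f(S)^2$ (Parseval's identity). We write $\hat f(i)$ for
$\hat f(\{i\})$, and define the \emph{tail} of $f$ by
\[
R(f)=\sum_{|S|\ge3}(|S|-2)\,\hat f(S)^2\ \ge\ 0 .
\]

A function is \emph{Boolean} if its values are $\pm1$. In that case its
derivatives
\[
D_if=\tfrac12\bigl(f|_{x_i=1}-f|_{x_i=-1}\bigr)
    =\sum_{S\ni i}\hat f(S)\chi_{S\setminus\{i\}}
\]
take values in $\{-1,0,1\}$, and its \emph{positive influence} is
$I^+(f)=\sum_i\Prob(D_if=1)$. Since $z^2+z$ equals $2$ at $z=1$ and vanishes at
$z=0,-1$,
\[
2I^+(f)=\sum_i\E\bigl[(D_if)^2+D_if\bigr]
       =\sum_S|S|\,\hat f(S)^2+\sum_i\hat f(i).
\]
Subtracting $2=2\sum_S\hat f(S)^2$ and rearranging gives, for Boolean $f$,
\begin{equation}\label{identity}
R(f)=2I^+(f)-2+2(\E f)^2-\sum_i\hat f(i)\bigl(1-\hat f(i)\bigr).
\end{equation}

\subsection{Union-closed families}

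The next lemma is the argument of \cite[Section~3]{Karpas}, with the term $R(f)$
kept instead of discarded.

\begin{lemma}\label{upper}
Suppose that $\F\subseteq2^{[n]}$ is union-closed, has a non-empty member, and
has no abundant element. Write $|\F|=(\frac12-\delta)2^n$, and let $f$ be $-1$ on
$\F$ and $1$ elsewhere, so that $\E f=2\delta$. Then $\delta>0$ and
\begin{equation}\label{upperbound}
R(f)\ <\ 2^{2-n}|\partial^+\F\setminus\F|-2+8\delta^2\ \le\ 4\delta+8\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
As no element is abundant, each coefficient
$\hat f(i)=2^{1-n}(|\F\setminus\F_i|-|\F_i|)$ lies in $(0,1]$. It is less than $1$
whenever $\F_i\ne\emptyset$, so the sum in \eqref{identity} is positive.

The number $2^{n-1}I^+(f)$ counts the pairs $(A,i)$ with $A\notin\F$ and
$A\setminus\{i\}\in\F$. No set $A$ occurs in two such pairs, since it would then
be the union of two members of $\F$. Hence
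$I^+(f)=2^{1-n}|\partial^+\F\setminus\F|$, and \eqref{identity} gives the first
inequality. The second holds because only $(\frac12+\delta)2^n$ sets lie outside
$\F$. Finally, $4\delta(1+2\delta)>R(f)\ge0$ and $1+2\delta\ge0$, so $\delta>0$.
\end{proof}

\section{Frankl's conjecture for large families}

Let $\rho$ be the function of period $1$ with $\rho(s)=s(1-s)$ for $0\le s\le1$.
If $X$ is an integer-valued random variable with mean $s$, and
$k=\lfloor s\rfloor$, then $0\le\E[(X-k)(X-k-1)]=\Var X-\rho(s)$. That is,
\begin{equation}\label{variance}
\Var X\ge\rho(\E X).
\end{equation}

It is well known that the mean of a Boolean function of degree at most two is a
multiple of $\frac12$ (see \cite[Chapter~1]{OD}). The following lemma makes this
quantitative. Its proof follows the familiar pattern of inductive proofs of
isoperimetric inequalities on the cube, such as Bobkov's \cite{Bobkov}.

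\begin{lemma}\label{tail}
Let $\Phi:\mathbb R\to\mathbb R$ vanish on the integers and satisfy
\begin{equation}\label{twopoint}
\Phi(t)\le\frac{\Phi(t+s)+\Phi(t-s)}2+\rho(s)\qquad\text{for all }s,t\in\mathbb R .
\end{equation}
Then $4R(f)\ge\Phi(2\E f)$ for every Boolean function $f$.
\end{lemma}

\begin{proof}
We use induction on the number $n$ of variables. For $n=0$ we have $f=\pm1$, and
both sides vanish. For $n\ge1$ write $f=g+x_nh$, where $g$ and $h=D_nf$ are
functions of the first $n-1$ variables, and put $t=2\E g=2\E f$ and $s=2\E h$.
For $S\subseteq[n-1]$ we have $\hat f(S)=\hat g(S)$ and
$\hat f(S\cup\{n\})=\hat h(S)$, so
\[
R(f)=R(g)+R(h)+\sum_{|S|\ge2}\hat h(S)^2
    =\frac{R(g+h)+R(g-h)}2+\sum_{|S|\ge2}\hat h(S)^2 .
\]
The random variable
\[
X=h(x)+h(-x)=2\sum_{|S|\text{ even}}\hat h(S)\chi_S(x)
\]
is integer-valued and has mean $s$. By Parseval's identity and \eqref{variance},
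\[
4\sum_{|S|\ge2}\hat h(S)^2\ge\Var X\ge\rho(s).
\]
The functions $g\pm h$ are restrictions of $f$, so they are Boolean and the
induction hypothesis applies to them. Therefore
\[
4R(f)\ge\frac{\Phi(t+s)+\Phi(t-s)}2+\rho(s)\ge\Phi(t).\qedhere
\]
\end{proof}

To contradict \eqref{upperbound} for small $\delta$, we need such a $\Phi$ with
slope greater than $4$ at the origin. We read one off from the classical cosine
series
\begin{equation}\label{cosine}
\rho(s)=\sum_{k=1}^\infty\frac{1-\cos2\pi ks}{\pi^2k^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let
\[
\Phi(t)=\sum_{k=1}^K\frac{\sin2\pi kt}{\pi^2k^2},
\]
where $K$ is fixed so large that $\Phi'(0)=\frac2\pi\sum_{k=1}^K\frac1k>4$. Then
there is an absolute constant $c\in(0,\frac12)$ such that
\begin{equation}\label{slope}
\Phi(4\delta)\ge16\delta+32\delta^2\qquad\text{for }0<\delta\le c .
\end{equation}
The function $\Phi$ vanishes on the integers. It satisfies \eqref{twopoint}, by
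termwise comparison with \eqref{cosine}, because
\[
\sin a-\frac{\sin(a+b)+\sin(a-b)}2=(1-\cos b)\sin a\le1-\cos b .
\]

Suppose that $\F$ is a counterexample to the theorem for this $c$, and take $f$
and $\delta$ from Lemma~\ref{upper}. Then $0<\delta\le c$, and
Lemmas~\ref{tail} and~\ref{upper} give
\[
\Phi(4\delta)\le4R(f)<16\delta+32\delta^2,
\]
contradicting \eqref{slope}.
\end{proof}

\begin{rem}
Union-closedness was used only to ensure that each $A\notin\F$ has at most one
element $i$ with $A\setminus\{i\}\in\F$. Karpas observed that this weaker
hypothesis suffices when $|\F|\ge2^{n-1}$. The proof above shows that it suffices
for all of Theorem~\ref{main}.
\end{rem}

\section{The upper shadow of a union-closed family}

The first paragraph of the following proof is from \cite{Karpas}. Where Karpas
goes on to quote Kotlov's theorem, we use the signed adjacency matrix from Huang's
proof of the sensitivity conjecture \cite{Huang}, split into anticommuting parts
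as in Mathews \cite{Mathews}.

\begin{proof}[Proof of Theorem~\ref{shadow}]
As in the proof of Lemma~\ref{upper}, $\U=\partial^+\F\setminus\F$ is the disjoint
union of the families $\U_i=\{A\notin\F:A\setminus\{i\}\in\F\}$. All members of
$\U_i$ contain $i$, so no edge of the cube in direction $i$ lies inside $\U_i$.
Also, no edge joins $\U_i$ to $\U_j$ for $i\ne j$. Indeed, suppose that
$A\in\U_i$ and $B=A\setminus\{k\}\in\U_j$. Then $k\ne i$ because $B\notin\F$, so
$A=(A\setminus\{i\})\cup(B\setminus\{j\})\in\F$, which is false.

On the Euclidean space with orthonormal basis $(e_A)_{A\subseteq[n]}$, define
\[
M_ie_A=(-1)^{|A\cap[i-1]|}\,e_{A\triangle\{i\}},\qquad M=M_1+\dots+M_n .
\]
The $M_i$ are symmetric, square to the identity, and anticommute in pairs. Hence
$M^2=n\,\mathrm{Id}$ and $(M-M_i)^2=(n-1)\,\mathrm{Id}$. In particular, one of the
eigenvalues $\pm\sqrt n$ of $M$ has an eigenspace of dimension at least $2^{n-1}$.
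If $|\U|>2^{n-1}$, this eigenspace contains a unit vector $v$ supported on $\U$.
Write $v=\sum_iv_i$ with $v_i$ supported on $\U_i$. By the first paragraph,
$\langle v_i,M_iv_i\rangle=0$, and $\langle v_i,Mv_j\rangle=0$ for $i\ne j$. So
\[
\sqrt n=|\langle v,Mv\rangle|=\Bigl|\sum_i\langle v_i,(M-M_i)v_i\rangle\Bigr|
\le\sqrt{n-1}\sum_i\|v_i\|^2=\sqrt{n-1},
\]
a contradiction.
\end{proof}

\section{Frankl's conjecture for large families -- an explicit constant}

Theorem~\ref{shadow} removes the linear term from \eqref{upperbound}, and then
$\Phi=\rho$ is steep enough.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Given $a,b\in\mathbb R$, take independent random variables with means $a$ and
$b$, each supported on two consecutive integers. Their variances are $\rho(a)$
and $\rho(b)$, so \eqref{variance} applied to their sum gives
$\rho(a+b)\le\rho(a)+\rho(b)$. Since $\rho$ is even, it follows that
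$\rho(t)\le\rho(t\pm s)+\rho(s)$. Averaging over the two signs shows that
$\Phi=\rho$ satisfies \eqref{twopoint}. Thus every Boolean function $f$ satisfies
\begin{equation}\label{rhobound}
4R(f)\ge\rho(2\E f).
\end{equation}

Suppose that $\F$ is a counterexample, and take $f$ and $\delta$ from
Lemma~\ref{upper}, so that $0<\delta\le\frac1{12}$. Theorem~\ref{shadow} and the
first inequality in \eqref{upperbound} give $R(f)<8\delta^2$. Hence
\[
4\delta(1-4\delta)=\rho(4\delta)\le4R(f)<32\delta^2 .
\]
This forces $\delta>\frac1{12}$, a contradiction.
\end{proof}

\section{Conclusion}

Behind Theorem~\ref{explicit} lies an isoperimetric statement about arbitrary
Boolean functions. After reflecting coordinates we may assume that
$\hat f(i)\ge0$ for all $i$, and then \eqref{identity} and \eqref{rhobound} show
that
\[
\sum_i\max\bigl\{\Prob(D_if=1),\,\Prob(D_if=-1)\bigr\}\ge1
\qquad\text{whenever }|\E f|\le\tfrac16 .
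\]
The function that is $-1$ exactly when $x_1=x_2=x_3$ has mean $\frac12$, and for
it the sum is $\frac34$. So $\frac16$ cannot be replaced by $\frac12$. We leave
open how far it can be increased.

\end{document}
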